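\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\FAut}{\mathop{\rm FAut}\nolimits}
\newcommand{\Pol}{\mathop{\rm Pol}\nolimits}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\Sing}{\mathop{\rm Sing}\nolimits}
\newcommand{\OS}{\mathop{\rm OS}\nolimits}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{\textbf{A short solution of the conjugacy problem for bounded automata}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bondarenko, Bondarenko, Sidki and Zapata that the simultaneous conjugacy
problem in the group of bounded automata is decidable. To two tuples of bounded automorphisms of a regular rooted tree
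$T$ we attach one finite graph. The tuples are conjugate in $\Aut(T)$ exactly when this graph has a reachable cycle, and
they are conjugate in the group of bounded automata exactly when it has a reachable cycle made of edges that we call
narrow. The same argument shows that conjugacy in $\Aut(T)$ implies conjugacy by a finite-state automorphism, and that
conjugacy by a polynomial automorphism implies conjugacy by a bounded one.\\

\noindent \textbf{Mathematics Subject Classification 2020}: 20E08, 20F10\\

\noindent \textbf{Keywords}: rooted tree, simultaneous conjugacy, bounded automaton, polynomial automaton, singular ray
\end{abstract}

\section{Introduction}

Finite automata give concise descriptions of many groups with unusual properties, among them the Grigorchuk group, the
Gupta--Sidki group and the iterated monodromy groups of post-critically finite polynomials (see \cite{Nek}). These
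groups act on the tree $T$ of finite words over an alphabet $X=\{1,\ldots,d\}$. An automorphism $g\in\Aut(T)$ induces
below each vertex $v$ an automorphism $g|_v$, called its \textit{state} at $v$. The automorphisms with finitely many
states are the ones defined by finite automata, and they form a group $\FAut(T)$.

S.~Sidki \cite{Sid} classified finite-state automorphisms by the growth of the number $\theta_n(g)$ of vertices of the
$n$-th level at which the state of $g$ is non-trivial. A finite-state automorphism is \textit{bounded} if this sequence
is bounded, and \textit{polynomial} if it is bounded by a polynomial. These two classes are groups, denoted by
$\Pol(0)$ and $\Pol(\infty)$. All the examples above can be realized inside $\Pol(0)$.

Two tuples $\ba=(a_1,\ldots,a_k)$ and $\bb=(b_1,\ldots,b_k)$ are \textit{conjugate in} a group $G\leq\Aut(T)$ if some
$h\in G$ satisfies $h^{-1}a_ih=b_i$ for all $i$. Such an $h$ is called a \textit{conjugator}. There are finitely
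generated subgroups of $\FAut(T)$ in which conjugacy is undecidable already for $k=1$ \cite{SV}. For bounded
automorphisms, I.~Bondarenko, N.~Bondarenko, S.~Sidki and F.~Zapata proved the following theorem, whose central
assertion is the third. They state items 2 and 4 for $k=1$.

\begin{theorem}[\cite{BBSZ}]\label{thm_main}
Let $\ba$ and $\bb$ be $k$-tuples of bounded automorphisms, given by finite automata.
\begin{enumerate}
\item One can decide whether $\ba$ and $\bb$ are conjugate in $\Aut(T)$.
\item If they are conjugate in $\Aut(T)$, then they are conjugate in $\FAut(T)$.
\item One can decide whether $\ba$ and $\bb$ are conjugate in $\Pol(0)$.
\item If they are conjugate in $\Pol(\infty)$, then they are conjugate in $\Pol(0)$.
\end{enumerate}
\end{theorem}

The proof in \cite{BBSZ} introduces orbit-signalizers and a conjugator graph for item 1, and uses the contraction of
bounded automata for item 2. For item 3 it introduces configurations of orbits and then offers two routes. One first
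solves the problem for finitary conjugators and then analyses the circuits of a bounded conjugator. The other counts
active states and leads to a bounded trajectory problem for integer matrices, solved in an appendix by R.~Jungers. Both
are written for $k=1$, and tuples are left to a remark.

In this paper we prove all four items at once, for every $k$, with none of these tools. They follow immediately from the
next statement.

\begin{theorem}\label{thm_graph}
From $\ba$ and $\bb$ one can compute a finite directed graph $\Gamma$, with some vertices marked as initial and some
edges marked as narrow, that has the following properties.
\begin{enumerate}
\item The tuples are conjugate in $\Aut(T)$ if and only if they are conjugate in $\FAut(T)$, if and only if a cycle of
$\Gamma$ can be reached from an initial vertex.
\item The tuples are conjugate in $\Pol(0)$ if and only if they are conjugate in $\Pol(\infty)$, if and only if a cycle
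of narrow edges can be reached from an initial vertex.
\end{enumerate}
\end{theorem}

The proof rests on two observations. First, on each level of the tree the equations $a_ih=hb_i$ split into equations
between states, and all but boundedly many of these merely say that two states of $h$ are equal. The remaining ones form
a system of bounded size, and such systems are the vertices of $\Gamma$. Second, near a ray along which a bounded
conjugator stays non-trivial, we may erase its action beyond a distance that depends only on $\ba$ and $\bb$. This turns
boundedness of the conjugator into a condition on single edges of $\Gamma$.

Several ingredients have predecessors. Building a conjugator level by level along a finite graph is the method of
\cite{BBSZ}, and the proof of item 4 there also replaces the states beside a circuit by finitary ones. The fact that
bounded automata leave only a bounded amount of information to be remembered on each level was used to study orbits by
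I.~Bondarenko and J.~Ph.~W\"achter \cite{BW} and by L.~Bartholdi \cite{Bar}. Replacing an infinite path by an eventually
periodic one is standard in the theory of automata on infinite words \cite{Buc}. What we add is a graph that records
equations rather than orbits, and the trimming lemma (Lemma~\ref{lem_trim}).

The two parts of Theorem~\ref{thm_graph} are proved in Sections~\ref{sec_aut} and~\ref{sec_bounded}, and illustrated in
Section~\ref{sec_examples}. In \cite{BBSZ} items 1 and 2 are deduced from results on automorphisms with finite
orbit-signalizers. We do not need these results, but a condensed proof of them is given in the appendix.

\section{Preliminaries}

The vertices of $T$ are the words in $X^*$, and $X^n$ is the $n$-th level. Automorphisms act on the right, and $e$ is the
trivial one. States are defined by $(vw)^g=v^gw^{g|_v}$ and satisfy $(gh)|_v=g|_v\,h|_{v^g}$. We write
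$g=(g|_1,\ldots,g|_d)\pi_g$, where $\pi_g\in\Sym(X)$ is the action on the first level. Equality of finite-state
automorphisms is decided by minimizing their automata.

The permutation $\pi_g(v)=\pi_{g|_v}$ is the \textit{label} of $g$ at $v$. Every assignment of labels to the vertices
defines exactly one automorphism $g$, and $v^g$ depends only on the labels at the proper prefixes of $v$. (In
\cite{BBSZ} the number $\theta_n$ counts non-trivial labels. This gives the same groups $\Pol(0)$ and $\Pol(\infty)$,
since in an automaton with $r$ states each non-trivial state has a non-trivial label on one of its first $r$ levels.) An
automorphism $g$ is \textit{finitary of depth at most $D$} if $g|_v=e$ for all $v\in X^D$.

\vspace{0.2cm}\textbf{Singular rays.} A \textit{ray} is an infinite word $\xi\in X^\omega$, and $\xi_n$ denotes its
prefix of length $n$. The rays form a compact metric space on which $\Aut(T)$ acts by homeomorphisms. A ray $\xi$ is
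\textit{singular} for $g$ if $g|_{\xi_n}\neq e$ for all $n$. The set $\Sing(g)$ of singular rays is closed. By K\"onig's
lemma, if no singular ray passes through $v$, then $g|_v$ is finitary. The next lemma is well known (cf.\ \cite{Sid}).

\begin{lemma}\label{lem_sing}
The set $\Sing(g)$ is finite if $g$ is bounded, and at most countable if $g$ is polynomial.
\end{lemma}

\begin{proof}
The first claim follows from $|\Sing(g)|\leq\sup_n\theta_n(g)$. Let $g$ be finite-state. Each singular ray has a prefix
$v$ such that the state $f=g|_v\neq e$ recurs infinitely often along the ray. If $\Sing(g)$ is uncountable, then two
different rays share such a $v$. They provide words $u,w$, neither a prefix of the other, with $f|_u=f|_w=f$. The words
$uw$ and $wu$ are different and have the same length $l$, so $\theta_{|v|+ml}(g)\geq 2^m$ for all $m$.
\end{proof}

\textbf{The data of the problem.} Fix tuples $\ba,\bb$ of bounded automorphisms, and discard the indices $i$ with
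$a_i=b_i=e$. We use the following objects, all of which can be computed.
\begin{itemize}
\item $Q$ is the finite set consisting of $e$ and all states of all $a_i$ and $b_i$.
\item $D$ is an upper bound for the depths of the finitary elements of $Q$. One may take $D=|Q|$.
\item $W$ is the finite set of all finitary automorphisms of depth at most $D$. It is closed under taking states.
\item $C=\sum_i\bigl(\max_n\theta_n(a_i)+\max_n\theta_n(b_i)\bigr)$.
\end{itemize}
To find $\max_n\theta_n(g)$ for a bounded $g$, list its non-trivial states with multiplicities, level after level. Each
list determines the next and only finitely many lists can occur, so we may stop at the first repetition.

If $h$ is a conjugator, then taking states in $a_ih=hb_i$ gives
\begin{equation}\label{eq_states}
a_i|_v\cdot h|_{v^{a_i}}=h|_v\cdot b_i|_{v^h}\qquad\text{for all $i$ and $v$}.
\end{equation}
Since labels determine an automorphism, $h$ is a conjugator if and only if
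\begin{equation}\label{eq_labels}
\pi_{a_i}(v)\,\pi_h(v^{a_i})=\pi_h(v)\,\pi_{b_i}(v^h)\qquad\text{for all $i$ and $v$}.
\end{equation}

\section{Conjugation by arbitrary and by finite-state automorphisms}\label{sec_aut}

\textbf{The graph of systems.} Let $\Sigma$ be the set of \textit{symbols}, consisting of the elements of $W$, called
\textit{constants}, and of $2C$ \textit{unknowns}. An \textit{equation} is a formal expression
\[
p\,t=s\,q\qquad\text{with } p,q\in Q \text{ and } s,t\in\Sigma.
\]
It is \textit{trivial} if $p=q=e$ and $s=t$. The vertices of $\Gamma$ are the \textit{systems}, that is, the sets of at
most $C$ equations. The \textit{initial} systems are $\{a_is=sb_i\mid 1\leq i\leq k\}$ for $s\in\Sigma$.

A \textit{rule} $\rho$ assigns to every symbol $s$ a formal decomposition
\[
s=(s|_1,\ldots,s|_d)\pi_s\qquad\text{with } s|_x\in\Sigma \text{ and } \pi_s\in\Sym(X),
\]
which for a constant must be its true decomposition. There is an edge $S\overset{\rho}{\longrightarrow}S'$ when every
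equation $pt=sq$ of $S$ satisfies two conditions:
\begin{enumerate}
\item[(E1)] $\pi_p\pi_t=\pi_s\pi_q$;
\item[(E2)] for each $x\in X$, the equation $p|_x\;t|_{x^{\pi_p}}=s|_x\;q|_{x^{\pi_s}}$ is trivial or belongs to $S'$.
\end{enumerate}
A rule, and an edge that carries it, is \textit{narrow} if for every unknown $s$ at most one of the $d$ entries
$s|_1,\ldots,s|_d$ is an unknown. The graph $\Gamma$ is finite and computable. Below, a \textit{path} is an infinite path
\[
S_0\overset{\rho_0}{\longrightarrow}S_1\overset{\rho_1}{\longrightarrow}S_2\overset{\rho_2}{\longrightarrow}\cdots
\]
whose first vertex $S_0$ is initial.

\vspace{0.2cm}\textbf{Paths and conjugators.} We show how to pass from paths to conjugators and back.

\begin{lemma}\label{lem_path_to_conj}
Every path defines a conjugator $h$. If the path is eventually periodic, then $h$ is finite-state. If in addition the
rules $\rho_n$ are narrow for all $n\geq N$, then $h$ is bounded.
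\end{lemma}

\begin{proof}
Define automorphisms $s^{(n)}$, for $s\in\Sigma$ and $n\geq0$, by the recursion
\[
s^{(n)}=\bigl((s|_1)^{(n+1)},\ldots,(s|_d)^{(n+1)}\bigr)\pi_s,
\]
where $s|_x$ and $\pi_s$ are taken from $\rho_n$. The recursion prescribes all labels, and it gives $s^{(n)}=s$ for
constants.

We claim that $p\,t^{(n)}=s^{(n)}q$ for every equation $pt=sq$ of $S_n$. We check that the two sides agree on $X^m$ by
induction on $m$, for all $n$ together. They agree on $X$ by (E1). Their states at a letter $x$ are the two sides of the
equation in (E2), evaluated at $n+1$. These agree on $X^{m-1}$, either trivially or by the induction hypothesis, and the
claim follows. In particular, if $S_0=\{a_is=sb_i\}$, then $h=s^{(0)}$ is a conjugator.

Starting from $s$ and following $\rho_0,\ldots,\rho_{n-1}$ along a word $v\in X^n$, we arrive at a symbol $s_v$ with
$h|_v=s_v^{(n)}$. If the path is eventually periodic, only finitely many such automorphisms occur. If the rules are narrow
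from $N$ on, then the number of $v\in X^n$ for which $s_v$ is an unknown does not increase for $n\geq N$, so it is at most
$d^N$. At all other vertices of $X^n$ the state of $h$ lies in $W$ and becomes trivial $D$ levels lower. Hence
$\theta_{n+D}(h)\leq d^{N+D}$ for $n\geq N$.
\end{proof}

Call an automorphism $h$ \textit{eventually narrow} if, for every sufficiently long word $v$, there is at most one letter
$x$ with $h|_{vx}\notin W$.

\begin{lemma}\label{lem_conj_to_path}
Every conjugator $h$ gives a path. If $h$ is eventually narrow, then all but finitely many edges of this path are narrow.
\end{lemma}

\begin{proof}
Call a pair $(i,v)$ \textit{essential} if $a_i|_v\neq e$ or $b_i|_{v^h}\neq e$. Since $h$ permutes $X^n$, at most $C$
pairs with $v\in X^n$ are essential. Let $H_n$ be the set of the states $h|_v$ and $h|_{v^{a_i}}$ for these pairs, so that
$|H_n|\leq 2C$. Choose a map $\nu_n\colon\Aut(T)\to\Sigma$ that fixes the elements of $W$, sends $H_n\setminus W$
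injectively to unknowns, and sends everything else to $e$. Let $S_n$ consist of the equations
\[
a_i|_v\;\nu_n(h|_{v^{a_i}})=\nu_n(h|_v)\;b_i|_{v^h},\qquad v\in X^n,\quad (i,v)\text{ essential}.
\]
Then $S_n$ is a system and $S_0$ is initial. Define the rule $\rho_n$ by
\[
\nu_n(g)=\bigl(\nu_{n+1}(g|_1),\ldots,\nu_{n+1}(g|_d)\bigr)\pi_g\qquad\text{for } g\in H_n\cup W,
\]
and give the unused unknowns the decomposition of $e$. For $g\in W$ this is the true decomposition, as required.

Consider the equation of $S_n$ that comes from $(i,v)$. Condition (E1) for it is (\ref{eq_labels}). With $u=vx$, the
equation in (E2) reads
\[
a_i|_u\;\nu_{n+1}(h|_{u^{a_i}})=\nu_{n+1}(h|_u)\;b_i|_{u^h}.
\]
If $(i,u)$ is essential, this equation belongs to $S_{n+1}$. Otherwise both coefficients are $e$, so
$h|_{u^{a_i}}=h|_u$ by (\ref{eq_states}), and the equation is trivial. Thus $S_n\overset{\rho_n}{\longrightarrow}S_{n+1}$
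is an edge.

Finally, $\nu_{n+1}(g|_x)$ is an unknown only if $g|_x\notin W$, and every $g\in H_n$ is a state of $h$ on level $n$. So
if $h$ is eventually narrow, then $\rho_n$ is narrow for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_graph}, part 1]
A conjugator gives a path by Lemma~\ref{lem_conj_to_path}. Since $\Gamma$ is finite, this path contains a cycle. A
reachable cycle gives an eventually periodic path, and hence a finite-state conjugator by Lemma~\ref{lem_path_to_conj}.
\end{proof}

\section{Conjugation by bounded automorphisms}\label{sec_bounded}

It remains to turn a bounded or polynomial conjugator into an eventually narrow one.

\vspace{0.2cm}\textbf{Trimming along rays.} The \textit{distance} from a vertex $v$ to a ray $\xi$ is the number of letters
of $v$ that follow its longest common prefix with $\xi$. Put
\[
F_n(\xi)=\{v\in\xi_nX^*\mid\text{the distance from $v$ to $\xi$ is greater than $D$}\}.
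\]
This set contains all descendants of each of its vertices, and every $g\in\Aut(T)$ maps $F_n(\xi)$ onto $F_n(\xi^g)$.

Let $Z$ be a finite set of rays. To \textit{trim $h$ along $Z$ from level $n$} is to replace its labels on
$\bigcup_{\xi\in Z}F_n(\xi)$ by the trivial permutation. The resulting automorphism $h'$ has two evident properties:
\begin{enumerate}
\item[(T1)] if $\xi\in Z$ and the vertex $u\in\xi_nX^*$ is not on $\xi$, then $h'|_u\in W$;
\item[(T2)] if $u\in X^n$ is not on any ray of $Z$, then $h'|_u=h|_u$.
\end{enumerate}

\begin{lemma}\label{lem_trim}
Let $h$ be a conjugator and $Z$ a finite set of rays. Suppose that every image of a ray of $Z$ under some $a_i^{\pm1}$
either belongs to $Z$ or is not singular for $h$. Then, for all large $n$, trimming $h$ along $Z$ from level $n$ gives a
conjugator $h'$.
\end{lemma}

\begin{proof}
Let $Y$ be the finite set consisting of the rays of $Z$ and their images under all $a_i^{\pm1}$. For large $n$ the rays of
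$Y$ have different prefixes of length $n$, and for all $\eta\in Y$ and all $i$:
\begin{enumerate}
\item[(a)] the labels of $a_i$ are trivial on $F_n(\eta)$, and those of $b_i$ are trivial on $F_n(\eta^h)$;
\item[(b)] the labels of $h'$ are trivial on $F_n(\eta)$.
\end{enumerate}
Indeed, $\Sing(a_i)$ is finite, so for large $n$ no singular ray of $a_i$ other than $\eta$ passes through $\eta_n$. Write
$v\in F_n(\eta)$ as $uw$, where $u$ is its shortest prefix not on $\eta$. Then $a_i|_u$ is a finitary element of $Q$ and
$|w|\geq D$, so $a_i|_v=e$. The same argument applies to $b_i$ and $\eta^h$, which proves (a). Statement (b) holds for
$\eta\in Z$ by construction, and for $\eta\notin Z$ because $h|_{\eta_n}=e$ for large $n$.

Put $F=\bigcup_{\xi\in Z}F_n(\xi)$. No vertex of a ray $\eta\in Y$ lies in $F$, so $\eta^{h'}=\eta^h$. We now check
(\ref{eq_labels}) for $h'$ at a pair $(i,v)$.

If neither $v$ nor $v^{a_i}$ lies in $F$, then no prefix of $v$ does. Hence $v^{h'}=v^h$, and the four labels in
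(\ref{eq_labels}) are the same for $h'$ as for $h$.

Otherwise $v\in F_n(\eta)$ for a ray $\eta$ such that both $\eta$ and $\eta^{a_i}$ belong to $Y$. Then
$v^{a_i}\in F_n(\eta^{a_i})$ and $v^{h'}\in F_n(\eta^h)$, so all four labels are trivial by (a) and (b).
\end{proof}

\textbf{Narrow conjugators.} To treat polynomial conjugators we use the Cantor--Bendixson derivatives of a compact metric
space $K$ (see \cite[Section~6.C]{Kec}). Here $K^{(0)}=K$, the set $K^{(\alpha+1)}$ consists of the accumulation points of
$K^{(\alpha)}$, and one takes intersections at limit ordinals. If $K$ is non-empty and at most countable, then there is a
last ordinal $\alpha$ with $K^{(\alpha)}\neq\emptyset$, and this set is finite. We call $\alpha$ the \textit{rank} of $K$,
and give the empty set rank $0$. Thus the sets of rank $0$ are the finite ones.

\begin{proposition}\label{prop_narrow}
If some conjugator has at most countably many singular rays, then there is an eventually narrow conjugator.
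\end{proposition}

\begin{proof}
Suppose first that $h$ is a conjugator with $Z=\Sing(h)$ finite; this covers every bounded conjugator.
Lemma~\ref{lem_trim} applies to $Z$. Trim $h$ from a large level $n$ on which the rays of $Z$ are already distinct. The
finitely many states in (T2) are finitary. Together with (T1), this shows that on all deep enough levels the states of
$h'$ lie in $W$, except possibly at vertices on the rays of $Z$. Below level $n$, two such vertices never have the same
parent. So $h'$ is eventually narrow.

In general, choose a conjugator $h$ for which $\Sing(h)$ is at most countable and has the least possible rank $\alpha$.
It suffices to show that $\alpha=0$. Suppose that $\alpha\geq1$, and put $Z=\Sing(h)^{(\alpha)}$.

For all but finitely many rays $\xi$ we have $\xi\notin\Sing(a_i)$ and $\xi^h\notin\Sing(b_i)$. For such $\xi$,
equation (\ref{eq_states}) shows that $\xi\in\Sing(h)$ if and only if $\xi^{a_i}\in\Sing(h)$. So $\Sing(h)$ and its image
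under $a_i$ differ by a finite set, and therefore have the same derivatives of every positive order. Hence the finite set
$Z$ is invariant under all $a_i$, and Lemma~\ref{lem_trim} gives a conjugator $h'$ trimmed along $Z$ from some level $n$.

Let $U=\bigcup_{\xi\in Z}\xi_nX^\omega$, an open and closed set containing $Z$. The set $\Sing(h')$ is finite inside $U$
by (T1), and coincides with $\Sing(h)$ outside $U$ by (T2). So it is at most countable and its $\alpha$-th derivative is
empty. This contradicts the choice of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_graph}, part 2]
Suppose that there is a conjugator in $\Pol(\infty)$. By Lemma~\ref{lem_sing} and Proposition~\ref{prop_narrow} there is
an eventually narrow conjugator. By Lemma~\ref{lem_conj_to_path} there is a path whose edges are narrow from some point
on. Since $\Gamma$ is finite, this path contains a cycle of narrow edges. In turn, a reachable cycle of narrow edges gives
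a conjugator in $\Pol(0)\leq\Pol(\infty)$ by Lemma~\ref{lem_path_to_conj}.
\end{proof}

This completes the proof of Theorem~\ref{thm_main}. When a suitable cycle exists, the rules on the way to it and around it
define an automaton for a conjugator. The proof also gives slightly more than item 4: the given conjugator need not be
finite-state, provided that it has at most countably many singular rays.

\section{Examples}\label{sec_examples}

We take $X=\{0,1\}$, write $\sigma$ for the transposition and for the automorphism $(e,e)\sigma$, and let $z$ be an
unknown. Both pairs below are also considered in \cite{BBSZ}.

\begin{example}
Let $a=(e,a)\sigma$ be the adding machine, so that $a^{-1}=(a^{-1},e)\sigma$. The rule $z=(z,z)\sigma$ splits the equation
$az=za^{-1}$ into a trivial equation and a copy of itself. This is a loop at an initial vertex, so $a$ and $a^{-1}$ are
conjugate in $\FAut(T)$. The loop is not narrow, and in fact no narrow cycle can be reached. Indeed, $a^{2^n}$ fixes $X^n$
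and all its states there equal $a$. So every state of a conjugator again conjugates $a$ to $a^{-1}$, and is non-trivial.
\end{example}

\begin{example}
Let $b=(\sigma,b)$ and $c=(c,\sigma)$, with $D=1$ and $W=\{e,\sigma\}$. The narrow rule $z=(e,z)\sigma$ gives an edge from
$\{bz=zc\}$ to $\{bz=zc,\ \sigma e=e\sigma\}$, and a loop at the latter system. So $b$ and $c$ are conjugate in $\Pol(0)$,
and the conjugator obtained is $a$.

Another conjugator is $h=((a,a),h)\sigma$, which is polynomial but not bounded. Its singular rays are $1^\omega$ and
$1^m0x1^\omega$ for $m\geq0$ and $x\in X$. They accumulate only at the ray $1^\omega$, which $b$ fixes. Trimming $h$ along
this ray from level $0$ gives $a$ again.
\end{example}

\appendix

\section{On automorphisms with finite orbit-signalizers}

For completeness we prove the results of \cite{BBSZ} that go beyond bounded automorphisms. The argument is a condensed form
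of theirs, with the final estimate modelled on \cite[Proposition~2.11.5]{Nek}. It is not used above.

For $c\in\Aut(T)$ and $x\in X$ put $c_x=c^m|_x$, where $m$ is the length of the orbit of $x$ under $c$. The
\textit{orbit-signalizer} $\OS(a)$ is the smallest set that contains $a$ and is closed under the maps $c\mapsto c_x$. A
finite-state automorphism is \textit{contracting} if the group $G$ generated by its states has a finite subset
$\mathcal N$ such that each $g\in G$ satisfies $g|_v\in\mathcal N$ for all long enough $v$.

\begin{theorem}[\cite{BBSZ}]
For finite-state automorphisms $a,b$ with finite orbit-signalizers, conjugacy in $\Aut(T)$ is decidable. If $a$ and $b$
are moreover contracting, then it implies conjugacy in $\FAut(T)$.
\end{theorem}

\begin{proof}
Call a set $P\subset\OS(a)\times\OS(b)$ \textit{closed} if for every $(c,f)\in P$ there is $\pi\in\Sym(X)$ with
$\pi_c\pi=\pi\pi_f$ and $(c_x,f_{x^\pi})\in P$ for all $x$. The conjugate pairs form a closed set: if $ch=hf$, take
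$\pi=\pi_h$ and pass to states at $x$ in $c^mh=hf^m$.

Conversely, let $P$ be closed. For each $(c,f)\in P$ fix such a $\pi$, and fix a letter $x$ in each cycle of $\pi_c$.
Define automorphisms $h_{c,f}$ recursively, with label $\pi$ at the root and states
\begin{equation}\label{eq_rec}
h_{c,f}|_{x^{c^j}}=(c^j|_x)^{-1}\,h_{c_x,f_{x^\pi}}\,f^j|_{x^\pi}\qquad(0\leq j<m),
\end{equation}
where $m$ is the length of the cycle. The states of $c\,h_{c,f}$ and $h_{c,f}f$ at $x^{c^j}$ coincide for $j<m-1$. For
$j=m-1$, up to a common left factor, they are the corresponding products for the pair $(c_x,f_{x^\pi})$. By induction on
levels, $c\,h_{c,f}=h_{c,f}f$. So $a$ and $b$ are conjugate if and only if $(a,b)$ lies in a closed set, which can be
checked by finite search.

Now let $a,b$ be contracting, and put $H=\{h_{c,f}\mid (c,f)\in P\}$. In the group generated by the states of $a$, choose
a finite set $A$ that is closed under taking states and contains $e$, the set $\mathcal N$ and all left factors in
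(\ref{eq_rec}). Choose $B$ in the same way for $b$ and the right factors. There is $r\geq1$ such that $(A^2)|_v\subset A$
and $(B^2)|_v\subset B$ for all $v\in X^r$. For such $v$, iterating (\ref{eq_rec}) gives $H|_v\subset A^rHB^r$. Therefore
the finite set $M=A^{2r}HB^{2r}\supset H$ satisfies
\[
M|_v\subset A^r\cdot A^rHB^r\cdot B^r=M\qquad\text{for all } v\in X^r,
\]
and every element of $H$ is finite-state.
\end{proof}

\end{document}
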